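# The invariant projections of DT-operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Haagerup found a one-parameter family of hyperinvariant subspaces of the quasinilpotent DT-operator $T$. We prove that $T$ has no other invariant subspace affiliated with $W^*(T)$. More generally, for every DT-operator $Z$, all invariant projections in $W^*(Z)$ are hyperinvariant, and they correspond bijectively to the measures dominated by the Brown measure of $Z$. This determines the hyperinvariant subspace lattice of Voiculescu's circular operator, which is strictly larger than its Haagerup–Schultz lattice.

## 1. Results

Let $\mathcal D=L^\infty[0,1]$ and $p_t=1_{[0,t]}$. Let $(M,\tau)$ be generated by $\mathcal D$ and a standard semicircular element free from it, acting on $\mathcal H=L^2(M)$. The quasinilpotent DT-operator $T$ is the upper triangular part of the semicircular element with respect to $(p_t)$.

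By *law* we mean the collection of $*$-moments. Up to a positive scalar, every DT-operator has the law of
$$Z=d+T,\qquad d\in\mathcal D.$$
The Brown measure of $Z$ is the distribution $\mu$ of $d$. If $\mu$ is uniform on the unit disc, $Z$ is circular [DH1].

**Previous results.**

- Dykema and Haagerup [DH2] proved that every $p_t$ is hyperinvariant for $T$, and hence that $W^*(T)=M$.
- In [DH1] they constructed a hyperinvariant projection of $Z$ for each Borel subset of $\mathbb C$. Haagerup and Schultz [HS] extended this to all operators in II$_1$ factors. For $T$ these projections are trivial.
- Dykema [D] found hyperinvariant subspaces for many operators generalizing $T$. He also showed that an invariant projection of a generator of a II$_1$ factor need not be hyperinvariant.
- Dykema and Krishnaswamy-Usha [DK] studied the angles between the Haagerup–Schultz subspaces of DT-operators.
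- A recent preprint [O] gives quasinilpotent operators in the hyperfinite II$_1$ factor with no nontrivial invariant projection.

I know of no earlier result determining the invariant projections, or the hyperinvariant subspaces, of any DT-operator.

**Theorem A.** *The $T$-invariant projections in $W^*(T)$ are exactly the $p_t$, $0\le t\le1$. In particular, the Dykema–Haagerup subspaces are the only hyperinvariant subspaces of $T$.*

This is the case $d=0$ of the next theorem. For a projection $e$, write $e^\perp=1-e$ and $Z_e=eZe$. Let $\mathcal L$ be the lattice of projections $q\in M$ with $q^\perp Zq=0$. For $q\in\mathcal L$, let $\nu_q$ be $\tau(q)$ times the Brown measure of $Z_q$ in $qMq$.

**Theorem B.** *Let $d\in\mathcal D$ be arbitrary.*

1. *Every $q\in\mathcal L$ is hyperinvariant for $Z$, and $W^*(Z)=M$.*
2. *The map $q\mapsto\nu_q$ is a lattice isomorphism from $\mathcal L$ onto the set of measures $\nu$ with $0\le\nu\le\mu$. It is a homeomorphism for the $\|\cdot\|_2$ and weak topologies.*
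3. *Let $s=\tau(q)$. Then $(Z,q)$ has the law of $(d'+p_0+T,p_s)=(d'+T,p_s)$ for any $d'\in\mathcal D$ that pushes Lebesgue measure on $[0,s]$ to $\nu_q$ and Lebesgue measure on $[s,1]$ to $\mu-\nu_q$.*

Thus the hyperinvariant subspaces of the circular operator are parametrized by the functions $0\le\phi\le1$ in $L^\infty$ of the disc. The Haagerup–Schultz subspaces correspond only to indicator functions. The constant functions give a continuous chain of hyperinvariant subspaces on which the Brown measure remains uniform on the whole disc.

**Method.** In §3 we count almost invariant subspaces of matrices. In §4 we deduce that an invariant projection is the graph of an affine function of the off-diagonal block of $Z$. This yields, in §5, an operator with rank-one real part that leaves every $q\in\mathcal L$ invariant. That operator determines the law of $(Z,q)$ in §6. Hyperinvariance is proved separately in §7. The results of [DH2] are not used.

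The count is a variant of the 1-bounded entropy of Jung [J] and Hayes [H]. Its combination with concentration of measure follows [HJNS]. Sections 5 and 6 draw on Voiculescu's dual systems [V] and on the Livšic–Brodskii treatment of the Volterra operator. The weights in §7 are suggested by resolvent equations of the kind used in [AH].

## 2. Preliminaries

### The Fock model

Let $\Omega$ be the trace vector, $P$ the projection onto $\mathbb C\Omega$, and $R_a$ right multiplication by $a\in M$. Note that $R_aPR_b=aPb$.

In the standard Fock model, $\mathcal H=\bigoplus_{n\ge0}L^2([0,1]^{n+1})$. The algebra $\mathcal D$ acts on the left through the first variable and on the right through the last. Put
$$(\ell_\pm\xi)(x_0,\dots,x_{n+1})=1_{\pm(x_1-x_0)>0}\,\xi(x_1,\dots,x_{n+1}),$$
$$(r_\pm\xi)(x_0,\dots,x_{n+1})=1_{\pm(x_{n+1}-x_n)>0}\,\xi(x_0,\dots,x_n).$$
The semicircular element is $\ell_++\ell_-+\ell_+^*+\ell_-^*$. Hence
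$$T=\ell_++\ell_-^*,\qquad R_T=r_++r_-^*.$$
For $g\in\mathcal D$,
$$\ell_+^*g\ell_+=\int_0^xg,\qquad \ell_-^*g\ell_-=\int_x^1g,\qquad \ell_-^*g\ell_+=0.\tag{2.1}$$

For $|\zeta|=1$ there is a trace-preserving *gauge automorphism* that fixes $\mathcal D$ and sends $T$ to $\zeta T$. The reflection $x\mapsto1-x$ exchanges $T$ and $T^*$.

For $p=p_t$ write
$$A=Z_p,\qquad B=pZp^\perp,\qquad C=Z_{p^\perp},\qquad N=W^*(\mathcal D,A,C).\tag{2.2}$$
By the usual matrix decomposition of a semicircular element (see [DK, §4]), we may regard $M$ as a subalgebra of $N*W^*(c)$, where $c$ is circular and $B=pcp^\perp$.

### Graphs

For a tracial von Neumann algebra $\mathcal N$, let $\mathcal U(\mathcal N)$ be the algebra of affiliated operators with the measure topology. Its injective elements are invertible, and inversion is continuous on them.

Let $p,q\in\mathcal N$ be invariant projections of an operator $Z\in\mathcal N$. Put
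$$q_1=q\wedge p,\qquad e=p-q_1,\qquad f=(q\vee p)-p.\tag{2.3}$$
For $X\in e\,\mathcal U(\mathcal N)f$, let $\operatorname{gr}(X)$ be the range projection of the idempotent $u=q_1+f+X$.

Since $p^\perp q\,\mathcal U(\mathcal N)=f\,\mathcal U(\mathcal N)$, we have $q=\operatorname{gr}(X)$ for a unique $X$. This $X$ is affiliated with $W^*(p,q)$. Computing $(1-u)Zu$ shows that, for any $X$,
$$\operatorname{gr}(X)\text{ is }Z\text{-invariant}\iff Z_eX-XZ_f=-eZf.\tag{2.4}$$
Also $\operatorname{gr}(X)^\perp\operatorname{gr}(X')=\operatorname{gr}(X)^\perp(X'-X)\operatorname{gr}(X')$, and this operator is a contraction. Therefore
$$\|\operatorname{gr}(X)-\operatorname{gr}(X')\|_2^2\le2\,\tau\big(\min(1,|X-X'|^2)\big).\tag{2.5}$$

### The Sylvester operator

Tensor products are taken with the opposite algebra in the second factor, and $(a\otimes b)\#x=axb$. Say that $Z$ *has property (S)* if $Z\otimes1-1\otimes Z$ is injective in $\mathcal N\bar\otimes\mathcal N^{op}$. This depends only on the law of $Z$.

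Suppose $Z$ has (S) and is upper triangular for a decomposition $1=e_1+\dots+e_k$. Then $Z\otimes1-1\otimes Z$ is triangular for the projections $e_i\otimes e_j$, ordered by $i-j$. An invertible triangular element of $\mathcal U$ has invertible diagonal blocks: the first block is injective, hence invertible, and induction applies. Thus
$$Z_{e_i}\otimes e_j-e_i\otimes Z_{e_j}\quad\text{is invertible in its corner of }\mathcal U.\tag{2.6}$$
In particular, each $Z_{e_i}$ has (S), and so does their sum. All this also applies to affiliated $Z$.

**Lemma 2.1.** *The operator $Z=d+T$ has (S).*

*Proof.* Put $b=d\otimes1-1\otimes Z$ and $L=T\otimes1+\zeta b$. For $0<\epsilon<1$ let $\varphi(\zeta)=(\tau\otimes\tau)\log(L^*L+\epsilon)$. Then
$$\partial\bar\partial\varphi=\epsilon\,(\tau\otimes\tau)\big(b^*(LL^*+\epsilon)^{-1}b\,(L^*L+\epsilon)^{-1}\big)\ge0.$$
Gauge automorphisms of the first factor show that $\varphi$ is radial. Hence $\varphi(1)\ge\varphi(0)$.

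Divide by $\log\epsilon$ and let $\epsilon\to0$. We find that the kernel projection of $Z\otimes1-1\otimes Z$ has trace at most that of the kernel projection of $T$. But $\ker T=0$ by [DH1, §8]. ∎

## 3. Counting almost invariant subspaces

Let $\mathcal M=\prod_\omega M_n(\mathbb C)$ be a tracial ultraproduct. Limits in $n$ are taken along $\omega$, and statements about $n$ are meant for $\omega$-almost all $n$.

A *family* is a sequence $F=(F_n)$ of nonempty sets of $k$-tuples of contractions in $M_n$. Its ultraproduct is denoted $[F]\subset\mathcal M^k$. A bound on moments that holds throughout $[F]$ holds asymptotically uniformly on $F_n$, as one sees by choosing a nearly worst element for each $n$.

The family is *separated* if, for some $\delta>0$, the sets $F_n$ are $\delta$-separated in $\|\cdot\|_2$. Distinct points of $[F]$ are then at distance at least $\delta$. Define
$$|F|=\lim_\omega n^{-2}\log\#F_n,\qquad \operatorname{ent}(S)=\sup\{|F|:F\text{ separated},\ [F]\subset S\}.$$

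We use the following diagonal argument. If $|F^j|\ge\alpha$ for all $j$, then there is $j(n)\to\infty$ such that the family $(F_n^{j(n)})$ has size at least $\alpha$. Indeed, take the largest $j\le n$ with $n^{-2}\log\#F^j_n\ge\alpha-1/j$.

Fix a finite tuple $a=(a_n)$ in $\mathcal M$. A map $\Phi$ from $S$ to the contractions of $\mathcal M$ is *natural* if:

- $\Phi(x)\in W^*(x,a)$ for all $x\in S$;
- whenever $(x,a)$ and $(x',a)$ have the same law, the induced isomorphism sends $\Phi(x)$ to $\Phi(x')$.

**Lemma 3.1.** *Let $\Phi$ be natural on $S$.*

(a) *A separated family has a subfamily $F$ of the same size such that the law of $(x,a)$ is constant on $[F]$.*

(b) *If this law is constant on $[F]\subset S$, there are contraction-valued maps $\Phi_n$ on $F_n$ with $\Phi((x_n))=(\Phi_n(x_n))$.*

(c) $\operatorname{ent}(S)\le\operatorname{ent}(\Phi(S))+\sup_y\operatorname{ent}(\Phi^{-1}(y))$.

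*Proof.* (a) Specifying the first $j$ moments to accuracy $1/j$ divides $F_n$ into boundedly many classes. Take a largest class and diagonalize.

(b) Choose $*$-polynomials $Q_j$ with $\|\Phi(x)-Q_j(x,a)\|_2<2^{-j}$ on $[F]$. Let $j(n)$ be the largest $j\le n$ such that
$$\|Q_i(x,a_n)-Q_j(x,a_n)\|_2\le2^{2-i}\qquad(i\le j,\ x\in F_n).$$
Then $j(n)\to\infty$. Let $\Phi_n(x)$ be the contraction nearest to $Q_{j(n)}(x,a_n)$.

(c) Take a separated $F$ with $[F]\subset S$, and apply (a) and (b). Maximal $1/j$-separated subsets of $\Phi_n(F_n)$ form a family of size at most $\operatorname{ent}(\Phi(S))$. So there is a subfamily $F^j$ of size at least $|F|-\operatorname{ent}(\Phi(S))$ with $\operatorname{diam}\Phi_n(F_n^j)\le2/j$. Diagonalizing gives a subfamily of at least this size whose ultraproduct lies in one fibre. ∎

For $Z\in e\mathcal Me$, let $\operatorname{Lat}Z$ be the set of its invariant projections in $e\mathcal Me$.

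We need two classical facts [Ch] about an algebraic variety of pure dimension $m$ in a Hermitian space. Let $v_m=\pi^m/m!$.

- Its volume in a unit ball centred at one of its points is at least $v_m$ (Lelong).
- Its volume in a ball of radius $R$ is at most its degree times $v_mR^{2m}$.

**Lemma 3.2.** *If $Z\in e\mathcal Me$ has (S), then $\operatorname{ent}(\operatorname{Lat}Z)\le3\tau(e)^2$.*

*Proof.* We treat $e=1$. The general case is the same, with $M_n$ replaced by a corner.

Let $F$ be $\delta$-separated, with $\delta\le1$ and $[F]\subset\operatorname{Lat}Z$. After a perturbation tending to zero and a decrease of $\delta$, we may assume that $F_n$ consists of projections.

The projections in $M_n$ have a $\frac12$-net in operator norm with at most $5^{n^2}$ elements. Losing at most $\log5$ in size, we may therefore assume that all members of $F_n$ are within $\frac12$ of one projection $q_0$. They are then graphs of contractions $W\in q_0^\perp M_nq_0$. This space has dimension $m\le n^2/4$, and we give it the norm $\|\cdot\|_2$. By (2.5), these $W$ are $2\rho$-separated, where $\rho=\delta/4$.

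Write a bounded lift of $Z$ in blocks with respect to $q_0$, and put
$$\mathcal R(W)=Z_{21}+Z_{22}W-WZ_{11}-WZ_{12}W.$$
By asymptotic invariance, there are $\epsilon_n>0$ tending to zero such that $\|\mathcal R(W)\|_2\le\epsilon_n$ for all our $W$. Set
$$O_n=\{W:\|W\|_2\le2,\ \|\mathcal R(W)\|_2\le2\epsilon_n\}.$$
Let $k_n$ be the maximum, over $W\in O_n$, of the number of singular values of the derivative $D\mathcal R(W)$ that are below $\epsilon_n/\rho$.

*Claim: $k_n=o(n^2)$.* Choose maximizers $W_n$. A sequence bounded in measure defines, by truncation, an affiliated operator in the ultraproduct. This assignment respects algebraic operations and limiting singular value distributions. So $(W_n)$ defines $W\in\mathcal U(\mathcal M)$ with $\mathcal R(W)=0$. Then
$$(1+W)^{-1}Z(1+W)=\begin{pmatrix}Z_{11}+Z_{12}W&Z_{12}\\0&Z_{22}-WZ_{12}\end{pmatrix},$$
and this operator has (S), being similar to $Z$. The derivative is
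$$D\mathcal R(W)H=(Z_{22}-WZ_{12})H-H(Z_{11}+Z_{12}W).$$
By (2.6), its limiting singular value distribution has no atom at zero. This proves the claim.

Consider the variety $\{(W/\rho,\mathcal R(W)/\epsilon_n)\}$. The open unit balls about the points coming from $F_n$ are disjoint, and their preimages lie in $O_n$. Lelong's inequality gives
$$v_m\#F_n\le\int_{O_n}\det\big(\rho^{-2}+\epsilon_n^{-2}|D\mathcal R|^2\big)\le2^m\rho^{-2k_n}\int_{O_n}\det\big(1+\epsilon_n^{-2}|D\mathcal R|^2\big).$$

The last integral is at most the volume of the graph of $\mathcal R/\epsilon_n$ in the ball of radius $\sqrt8$. By Bézout's theorem, this graph has degree at most $2^m$. Hence $\#F_n\le32^m\rho^{-2k_n}$. Finally, $\log5+\frac14\log32<3$. ∎

**Lemma 3.3.** *If $Z$ has (S) and $p\in\operatorname{Lat}Z$, then*
$$\operatorname{ent}(\operatorname{Lat}Z)\le\operatorname{ent}(\operatorname{Lat}Z_p)+\operatorname{ent}(\operatorname{Lat}Z_{p^\perp}).$$

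*Proof.* Use the parameter $a=p$. The maps $q\mapsto q_1\in\operatorname{Lat}Z_p$ and $q\mapsto f\in\operatorname{Lat}Z_{p^\perp}$ of (2.3) are natural. By Lemma 3.1(c), applied twice, it suffices to prove $\operatorname{ent}(S)=0$ when $S$ is a common fibre of these maps.

By (2.4), $S$ consists of the projections $\operatorname{gr}(X)$, with $X$ ranging over an affine space. Let $F$ be $\delta$-separated with $[F]\subset S$. By Lemma 3.1(a), we may assume that the corresponding operators $|X|$ all have the same distribution. For $0<\lambda<1$ consider the natural map
$$[F]^2\to S,\qquad(\operatorname{gr}X,\operatorname{gr}X')\mapsto\operatorname{gr}\big((1-\lambda)X+\lambda X'\big).$$

If two pairs have the same image, then $X_1-X_2=\frac\lambda{1-\lambda}(X_2'-X_1')$. For small $\lambda$, independent of the pairs, (2.5) gives $\|\operatorname{gr}X_1-\operatorname{gr}X_2\|_2<\delta$. Hence $X_1=X_2$, and then $X_1'=X_2'$.

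So the map is injective, and Lemma 3.1(c) gives $2|F|\le\operatorname{ent}(S)$. Therefore $2\operatorname{ent}(S)\le\operatorname{ent}(S)$. Since $\operatorname{ent}(S)$ is finite by Lemma 3.2, it is zero. ∎

We now return to $Z=d+T$ and the notation (2.2).

**Proposition 3.4.** *Let $c_1,\dots,c_k$ be a circular system. Every $(A+C)$-invariant projection $q\in N*W^*(c_1,\dots,c_k)$ lies in $N$.*

*Proof.* The algebra $N\subset L(\mathbb F_2)$ has a finite generating tuple $a$. Choose bounded matrix tuples $a_n$ converging in law to $a$. They embed $N$ in $\mathcal M$.

The operator $A+C$ has (S) and leaves all the $p_{j/m}$ invariant. Lemmas 3.2 and 3.3 give $\operatorname{ent}(\operatorname{Lat}(A+C))\le3/m$ for every $m$. So this entropy is zero.

Let $G$ be a $k$-tuple of independent normalized Ginibre matrices, and write $\mathbf c=(c_1,\dots,c_k)$. By asymptotic freeness, there are events $\mathcal G_n$ of probability tending to one on which the norms are at most $3$ and $(a_n,G)$ converges uniformly in law to $(a,\mathbf c)$. Each point of $[\mathcal G]$ gives an embedding of $N*W^*(\mathbf c)$ that sends $q$ into $\operatorname{Lat}(A+C)$. After rescaling, Lemma 3.1(b) lifts the resulting map on $[\mathcal G]$ to maps $\Phi_n$.

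Fix $\epsilon>0$ and a polynomial $Q$ with $\|q-Q(a,\mathbf c)\|_2<\epsilon$. Since the entropy is zero, $\Phi_n(\mathcal G_n)$ is covered by $\exp o(n^2)$ balls of radius $\epsilon$. Hence $Q(a_n,\mathcal G_n)$ is covered by as many balls of radius $2\epsilon$. The preimage $E_n\subset\mathcal G_n$ of one of them has probability $\exp(-o(n^2))$.

Gaussian concentration gives an absolute constant $c_0>0$ such that
$$\mathbb P(E_n)\,\mathbb P\big(\operatorname{dist}_2(G,E_n)\ge\kappa\big)\le\exp(-c_0\kappa^2n^2)\qquad(\kappa>0).$$
Also, $Q(a_n,\cdot)$ is uniformly Lipschitz on $\mathcal G_n$. So for an independent copy $G'$ we have $\|Q(a_n,G)-Q(a_n,G')\|_2\le5\epsilon$ with probability tending to one.

By asymptotic freeness, $\|q-q'\|_2\le7\epsilon$, where $q'$ is the copy of $q$ formed with a free copy of $\mathbf c$. But $\|q-q'\|_2=\sqrt2\,\|q-E_Nq\|_2$. Let $\epsilon\to0$. ∎

## 4. Dependence on the off-diagonal block

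Fix $p=p_t$ and $q\in\mathcal L$. With the notation (2.2) and (2.3), write $q=\operatorname{gr}(X)$ and put $\Lambda=Z_e\otimes f-e\otimes Z_f$.

**Proposition 4.1.** *The projections $q_1,e,f$ lie in $N$. There are $b_j\in eNf$ and $\zeta_j$ in the algebraic tensor product $eNe\odot(fNf)^{op}$ such that*
$$X_j:=b_j+\zeta_j\#B\to X\ \text{ in measure},\qquad\|\zeta_j\Lambda+e\otimes f\|_2\to0.$$

*Proof.* **Step 1: linearity.** The projection $q_1+f$ is $(A+C)$-invariant. By Proposition 3.4 it lies in $N$, and hence so do $q_1,e,f$.

Suppose $X'=eX'f$ is affiliated with $N*W^*(c_1,\dots,c_k)$ and solves the homogeneous equation $Z_eX'=X'Z_f$. Then $\operatorname{gr}(X')$ is $(A+C)$-invariant, so $X'\in\mathcal U(N)$.

For a circular element $c'$ free from $N$, let $X(c')$ be the image of $X$ under the isomorphism that fixes $N$ and sends $c$ to $c'$. By (2.4),
$$Z_eX(c')-X(c')Z_f=-ec'f.$$
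Therefore $X_0=\frac12(X(c)+X(-c))$ lies in $\mathcal U(N)$. The operator $Y=X-X_0$ solves the same equation as $X$, and it is odd in $c$.

For a unit vector $\alpha\in\mathbb C^k$ we have
$$Y\Big(\sum\alpha_jc_j\Big)=\sum\alpha_jY(c_j).\tag{4.1}$$
Indeed, the difference solves the homogeneous equation, so it lies in $\mathcal U(N)$. It is also odd, so it vanishes.

**Step 2: square integrability.** Let $y_1,\dots,y_k$ be bounded, selfadjoint, and free and identically distributed over $N$. Put $G(z)=E_N((z-\sum y_j)^{-1})$. For $\operatorname{Im}z>0$ we have the subordination formula
$$G(z)=E_N\Big(\big(\tfrac zk+(1-\tfrac1k)G(z)^{-1}-y_1\big)^{-1}\Big).\tag{4.2}$$
For large $|z|$ this is additivity of the $N$-valued $R$-transform [Sp]. It extends by analyticity, since $\operatorname{Im}G(z)^{-1}\ge\operatorname{Im}z$.

Put $y=Y+Y^*$. By oddness,
$$g:=E_N\big((1+y^2)^{-1}\big)=E_N\big((1+iy)^{-1}\big).$$
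This is an injective positive contraction that commutes with $e$ and $f$.

Apply (4.2) at $z=i$ to odd truncations of $y(c_j)/\sqrt k$, and remove the truncation. All terms converge in measure, and the resolvents are contractions. Using (4.1), we get
$$g=E_N\big((w_k+iy/\sqrt k)^{-1}\big),\qquad w_k=\tfrac1k+(1-\tfrac1k)g^{-1}.$$
With $\tilde y_k=w_k^{-1/2}yw_k^{-1/2}$, this reads
$$E_N\big((1+i\tilde y_k/\sqrt k)^{-1}\big)=1-(1-g)/k.$$
Taking real parts and traces gives
$$\tau\Big(\frac{\tilde y_k^2}{1+\tilde y_k^2/k}\Big)\le1.$$
Since $\tilde y_k\to g^{1/2}yg^{1/2}$ in measure, Fatou's lemma shows that $g^{1/2}yg^{1/2}\in L^2$.

Put $\pi_j=1_{[1/j,1]}(g)$. These projections increase to $1$, and $Y_j:=\pi_jY\pi_j\in L^2$.

**Step 3: identification.** Each $Y_j$ satisfies (4.1) and $E_NY_j=0$. Hence, for $0<s<1$,
$$E_{N*W^*(c_1)}\,Y_j\big(sc_1+\sqrt{1-s^2}\,c_2\big)=sY_j(c_1).$$
The operation on the left multiplies the $n$-particle space of the Fock decomposition of $L^2(N*W^*(c))$ over $N$ by $s^n$. So $Y_j\in\overline{NcN}\oplus\overline{Nc^*N}$, where the bars denote closed spans. Since $Y_j(ic)=iY_j(c)$, it lies in the first summand.

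The map $\xi\mapsto\xi\#c$ is an isometry from $L^2(N\bar\otimes N^{op})$ onto that summand. Write $Y_j=\xi_j\#c$. Then $\xi_j=(e\otimes f)\xi_j$, and $\xi_j=(\pi_j\otimes\pi_j)\xi_k$ for $k\ge j$.

Choose projections $\pi_j'\le\pi_j$ in $N$ with
$$\pi_j'Z_e\pi_j^\perp=0,\qquad\pi_j^\perp Z_f\pi_j'=0,\qquad\tau(1-\pi_j')\le3\tau(1-\pi_j).$$
Compressing the equation for $Y$ by $\pi_j'$ gives
$$(\pi_j'\otimes\pi_j')(\Lambda\xi_j+e\otimes f)=0.$$
By (2.6), $\Lambda$ is invertible in its corner. So $\xi_j\to-\Lambda^{-1}$ in measure, and therefore $\xi_j=-(\pi_j\otimes\pi_j)\Lambda^{-1}$. In particular, $\xi_j\Lambda\to-e\otimes f$ in $L^2$.

Now take $\zeta_j$ within $1/j$ of $\xi_j$ in $L^2$, and take bounded $b_j\to X_0$ in measure. ∎

## 5. A commuting operator with rank-one real part

For an operator $S$ on $\mathcal H$, write $\langle S\rangle=\langle S\Omega,\Omega\rangle$.

**Proposition 5.1.** *There is a bounded operator $K$ on $\mathcal H$ such that*
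$$[Z,K]=0,\qquad K+K^*=P,\qquad q^\perp Kq=0\quad(q\in\mathcal L),\tag{5.1}$$
$$\langle[h,K]\rangle=\tau\big(h[Z,Z^*]\big)\qquad(h\in M).\tag{5.2}$$

*Proof.* Let $V$ act by $(V\xi)(x)=\int_x^1\xi$ on $L^2[0,1]$, and by zero on the higher summands. Then $V+V^*=P$. From the definitions, $r_-$ commutes with $\mathcal D$ and $Z^*$, and $[Z,r_-]=V$.

Put $J=[R_Z,r_-]$. For $p=p_t$ put
$$J_t=R_pJR_{p^\perp},\qquad\Pi_t=pPp^\perp=R_pVR_{p^\perp}.$$
Then $J_t$ commutes with $\mathcal D$ and $Z^*$. Since $Zp=A$ and $p^\perp Z=C$,
$$[Z,J_t]=R_p[R_Z,V]R_{p^\perp}=A\Pi_t-\Pi_tC=[Z,\Pi_t].$$
Taking blocks with respect to $p$, we see that $J_t$ commutes with $N$ and $B^*$, and that $[B,J_t]=A\Pi_t-\Pi_tC$.

*Every $q\in\mathcal L$ is invariant under $J_t^*$ and $\Pi_t-J_t$.* Take $X_j$ from Proposition 4.1 and let $u_j=q_1+f+X_j$. The operator $J_t^*$ commutes with $u_j$. Also $[u_j,J_t]=(\zeta_j\Lambda)\#P$, so
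$$(1-u_j)(\Pi_t-J_t)u_j=(e\otimes f+\zeta_j\Lambda)\#P.$$
The Hilbert–Schmidt norm of the right side is $\|e\otimes f+\zeta_j\Lambda\|_2$, which tends to zero. Multiply on the left by $\operatorname{gr}(X_j)^\perp$ and on the right by $\operatorname{gr}(X_j)$. Since $\operatorname{gr}(X_j)\to q$ strongly by (2.5), both assertions follow.

*Construction of $K$.* Put $e_i=p_{i/m}-p_{(i-1)/m}$ and
$$V_m=\sum_{i<m}R_{e_i}\Pi_{i/m}=\sum_{i<j}e_iPe_j,\qquad J^{(m)}=\sum_{i<m}R_{e_i}J_{i/m}=\sum_{i<j}R_{e_i}JR_{e_j}.$$
Then $K_m=V_m-J^{(m)}+J^{(m)*}$ commutes with $Z$ and leaves every $q\in\mathcal L$ invariant.

The operator $J=[R_d+r_++r_-^*,r_-]$ is a linear combination of bounded operators that preserve pointwise positivity. For such an operator $S$,
$$\Big|\sum_{i<j}R_{e_i}SR_{e_j}\xi\Big|\le S|\xi|.$$
So the $J^{(m)}$ are uniformly bounded. Also $V_m\to V$ in norm. Any weak cluster point $K$ of $(K_m)$ therefore satisfies (5.1).

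*Proof of (5.2).* Since $r_-\Omega=T^*\Omega$, we have
$$J\Omega=-[Z,T^*]\Omega+V\Omega,\qquad J^*\Omega=r_-^*Z^*\Omega\in L^2[0,1].$$
As $J$ commutes with $\mathcal D$, and $e_j[Z,\bar d]e_i=0$ for $i<j$, it follows that
$$J^{(m)*}\Omega=0,\qquad J^{(m)}\Omega=-\Gamma_m\Omega,\qquad\text{where }\Gamma_m=\sum_{i<j}e_j[Z,Z^*]e_i.$$
Hence
$$\langle[h,K_m]\rangle=\tau\big(h\,(V_m\Omega-V_m^*\Omega+\Gamma_m+\Gamma_m^*)\big).$$
In $L^2$ we have $\Gamma_m+\Gamma_m^*\to[Z,Z^*]-E_{\mathcal D}[Z,Z^*]$. By (2.1), $E_{\mathcal D}[Z,Z^*]=1-2x=V\Omega-V^*\Omega$. This gives (5.2). ∎

From (5.1) we obtain
$$[Z^*,K]=[Z^*,P],\qquad[q,K]=qKq^\perp=qPq^\perp\quad(q\in\mathcal L).\tag{5.3}$$

## 6. The law of $(Z,q)$

In this section $A,B,C$ denote the blocks $Z_q$, $qZq^\perp$, $Z_{q^\perp}$ of an arbitrary $q\in\mathcal L$. Let $N_q$ be the von Neumann algebra generated by $A$, $C$, and all members of $\mathcal L$ comparable with $q$.

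On formal polynomials in $B,B^*$ with coefficients in $N_q$, let $\partial$ be the derivation that kills $N_q$ and $B^*$ and has $\partial B=q\otimes q^\perp$.

**Lemma 6.1.** *For every such polynomial of the form $h=qhq^\perp$,*
$$\tau(B^*h)=(\tau\otimes\tau)(\partial h).$$
*Consequently, the laws of $A$ and $C$ in their corners, with the unnormalized traces, determine the law of $(Z,q)$. Moreover,*
$$\tau(B^*aBb)=\tau(qa)\,\tau(q^\perp b)\qquad(a,b\in N_q).\tag{6.1}$$

*Proof.* Put $\Pi=qPq^\perp$, $K'=R_qKR_{q^\perp}-\Pi$, and $\Lambda=A\otimes q^\perp-q\otimes C$.

By (5.3), $K'$ commutes with $Z^*$ and with every member of $\mathcal L$ comparable with $q$. Also $[Z,K']=-\Lambda\#P$. Taking blocks, we see that $K'$ commutes with $N_q$ and $B^*$, and that $[B,K']=-\Lambda\#P$. Thus
$$\langle[h,K']\rangle=-(\tau\otimes\tau)(\Lambda\,\partial h).$$

By (5.3) again, $K'\Omega=q^\perp(K\Omega)q$ and $K'^*\Omega=q(K^*\Omega)q^\perp$. Hence
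$$\langle[h,K']\rangle=\langle[h,K]\rangle=\tau(h[Z,Z^*])=-\langle\Lambda\#h,B\rangle.$$
Compare the two formulas and replace $h$ by $\zeta\#h$. For every $*$-polynomial $\zeta$ in $\Lambda$ we obtain
$$\langle(\Lambda\zeta)\#h,B\rangle=(\tau\otimes\tau)(\Lambda\zeta\,\partial h).$$

Choose $\zeta$ with $\Lambda\zeta=1-(1-\gamma\Lambda\Lambda^*)^j$, where $\gamma>0$ is small, and let $j\to\infty$. By (2.6), the right side tends to $(\tau\otimes\tau)(\partial h)$. The left side tends to $\langle Eh,B\rangle$, where $E$ projects onto the closure of the range of $\Lambda\#$ in $qL^2(M)q^\perp$.

Taking $h=B$ gives $\|EB\|_2^2=\tau(q)\tau(q^\perp)$. On the other hand, (5.2) and (5.3) give
$$\|B\|_2^2=\tau(q[Z,Z^*])=\tau(q)\tau(q^\perp).$$
So $EB=B$, and the formula follows. The formula and its complex conjugate reduce every joint moment to moments of $A$ and of $C$. ∎

An *interval* is a projection $e=q'-q$ with $q\le q'$ in $\mathcal L$. For large $|z|,|w|$ put
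$$\Theta_e(z,w)=1+\tau\big((z-Z_e)^{-1}(w-Z_e^*)^{-1}\big),$$
with inverses taken in $eMe$.

**Lemma 6.2.**

(a) *The function $\Theta_e$ determines $\tau(e)$ and the law of $Z_e$.*

(b) *If $q\le q'\le q''$ in $\mathcal L$, then $\Theta_{q''-q}=\Theta_{q'-q}\,\Theta_{q''-q'}$.*

(c) *There is a unique compactly supported positive measure $\sigma_e$ with*
$$\Theta_e(z,w)=\exp\int\frac{d\sigma_e(\zeta)}{(z-\zeta)(w-\bar\zeta)}.$$
*For $e=p_t-p_s$, it is the image under $d$ of Lebesgue measure on $[s,t]$.*

*Proof.* (a) Let $h$ be a word in $Z_e,Z_e^*$, the empty word being $e$. Put $\kappa=\tau(1-q')-\tau(q)$. By (5.3),
$$\langle[h,K]\rangle=\langle[h,eKe]\rangle+\kappa\,\tau(h).$$
By (6.1), applied to $q$ and to $q'$,
$$\tau(h[Z,Z^*])=\tau(h[Z_e,Z_e^*])+\kappa\,\tau(h).$$
The operator $eKe$ commutes with $Z_e$, and $[Z_e^*,eKe]=[Z_e^*,ePe]$. So (5.2) gives
$$\tau(h[Z_e,Z_e^*])=\sum_{h=aZ_e^*b}\big(\tau(aZ_e^*)\tau(b)-\tau(a)\tau(Z_e^*b)\big).\tag{6.2}$$

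Thus exchanging two adjacent letters changes a moment by a polynomial in shorter moments. All moments are therefore polynomials in the numbers $\tau(Z_e^kZ_e^{*l})$, $k,l\ge0$. These numbers are the coefficients of $\Theta_e$.

(b) The resolvent of $Z_{q''-q}$ is $G_1+G_2+G_1B'G_2$. Here $G_1,G_2$ are the resolvents of the two diagonal blocks, and $B'=q'Z(1-q')$. Expand the definition of $\Theta_{q''-q}$ and apply (6.1) to $q'$.

(c) The chain $q\vee(p_t\wedge q')$ lies in $\mathcal L$, runs from $q$ to $q'$, and has continuous trace. So $e$ splits into consecutive intervals $e_j$ of trace at most $1/m$. By (6.2),
$$\|[Z_{e_j},Z_{e_j}^*]\|_2^2\le2\|Z\|^2\tau(e_j)^2.$$
Hence $Z^{(m)}=\sum_jZ_{e_j}$ satisfies $\|[Z^{(m)},Z^{(m)*}]\|_2\to0$. Along a subsequence, its moments in $(eMe,\tau)$ converge to those of a normal operator. Let $\sigma_e$ be the distribution of that operator.

By (b), and because $\Theta_{e_j}-1=O(\tau(e_j))$,
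$$\log\Theta_e=\sum_j\log\Theta_{e_j}=\tau\big((z-Z^{(m)})^{-1}(w-Z^{(m)*})^{-1}\big)+O(1/m).$$
This proves the formula. The formula determines all moments of $\sigma_e$, which gives uniqueness.

For $e=p_t-p_s$, take the $e_j$ from a partition of $[s,t]$. Then $Z^{(m)}\to de$ in $\|\cdot\|_2$. ∎

**Proposition 6.3.** *For $q\in\mathcal L$ we have $\sigma_q=\nu_q\le\mu$, and $\nu_q$ increases with $q$. The joint moments of $(Z,q)$ are universal polynomials in the moments of $\mu$ and $\nu_q$. In particular, Theorem B(3) holds.*

*Proof.* By Lemma 6.2, $\sigma$ is additive over consecutive intervals, and $\sigma_1=\mu$. So $\sigma_q$ increases with $q$, and $\sigma_{q^\perp}=\mu-\sigma_q$. Lemmas 6.1 and 6.2(a) now express the joint moments in terms of $\mu$ and $\sigma_q$.

The same expressions hold for $(d'+T,p_s)$. So Theorem B(3) holds with $\sigma_q$ in place of $\nu_q$. For $s>0$, the operator $p_s(d'+T)p_s$ is a DT-operator with Brown measure $\sigma_q/s$ [DH1, §§4–5]. Hence $\sigma_q=\nu_q$. ∎

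## 7. Hyperinvariance

We construct approximate local resolvents on small discs, including discs inside the spectrum, and then glue them. In this section $\lesssim$ and $\asymp$ hide absolute constants.

For $r>0$ put
$$U(z,x)=\int_0^x\frac{dx'}{|d(x')-z|^2+r^2},\qquad U(z)=U(z,1),$$
$$m(z)=\int_0^1\frac{r^2\,dx}{(|d(x)-z|^2+r^2)^2},$$
$$\theta(w)=\frac1{10(1+U(w))^2},\qquad\Delta_w=\{z:|z-w|<r\theta(w)\}.$$
For $z\in\Delta_w$, the integrands defining $U(z)$ and $U(w)$ agree within a factor $(1+\theta(w))^2$. Hence $|U(z,x)-U(w,x)|\le1$.

**Lemma 7.1.** *For $t\in[0,1]$ and $w\in\mathbb C$ there are holomorphic functions $u,\varepsilon:\Delta_w\to\mathcal H$ with*
$$(Z-z)u(z)+\varepsilon(z)=p_t\Omega,$$
$$\|u(z)\|^2\lesssim e^{U(z,t)},\qquad\|\varepsilon(z)\|^2\lesssim r^2\min\big(e^{U(z,t)-U(z)},\ e^{U(z)}m(z)\big).$$

*Proof.* **Weights.** Put $\theta=\theta(w)$, $\lambda=(1+\theta)^2$, $y=d-z$ and $y_0=d-w$. Let $\Psi$ be the absolutely continuous solution on $[0,1]$ of
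$$\Psi'=k:=\frac1{|y_0|^2+\varrho^2},\qquad\varrho^2:=r^2e^{(\lambda-1/\lambda)\Psi},\qquad\Psi(0)=0.$$
It exists because the right side is bounded and uniformly Lipschitz in $\Psi\ge0$.

We have $\Psi(x)\le U(w,x)$ and $\lambda-1/\lambda\le5\theta$. So $r^2\le\varrho^2\le r^2e^{5\theta U(w)}\le2r^2$, and
$$\Psi(x)\ge e^{-5\theta U(w)}U(w,x)\ge U(w,x)-1.$$
Define elements of $\mathcal D$ by
$$a=r^2e^{\lambda\Psi},\qquad b=e^{\Psi/\lambda},\qquad\beta=\frac{b'}{b^2}=\frac k{\lambda b},\qquad\alpha=\frac{\bar y_0}{y\bar y_0+\varrho^2}.$$
Then $a/b=\varrho^2$, $a(x)\asymp r^2e^{U(z,x)}$ and $b(x)\asymp e^{U(z,x)}$.

Since $|y-y_0|\le\theta\varrho$, we have
$$|y\bar y_0+\varrho^2|\ge\frac{1-\theta/2}k\ge\frac1{\sqrt\lambda\,k},\qquad|y|^2+\varrho^2\le\frac\lambda k.$$
Therefore
$$a|\alpha|^2+b|1-y\alpha|^2\le\lambda ka=a',\qquad a+b|y|^2\le\frac1\beta,\tag{7.1}$$
and also $\int_0^1|1-y\alpha|^2\lesssim r^2m(z)$.

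**Construction.** Start from $\phi_0=p_t\Omega$ and $\gamma_0=0$. Define vectors in the $n$th summand of $\mathcal H$ recursively by
$$u_n=\alpha\phi_n+\gamma_n,\qquad\psi_n=\phi_n-yu_n,\qquad\varepsilon_n=\frac b{b(1)}\psi_n,$$
$$\phi_{n+1}=-\ell_+u_n,\qquad\gamma_{n+1}=\beta\,\ell_-b\,\psi_n.$$
By (2.1), $\ell_-^*u_{n+1}=\psi_n-\varepsilon_n$. Hence, with $u_{-1}=0$,
$$yu_n+\ell_+u_{n-1}+\ell_-^*u_{n+1}+\varepsilon_n=\phi_n+\ell_+u_{n-1}=\delta_{n0}\,p_t\Omega.$$
So $u=\sum u_n$ and $\varepsilon=\sum\varepsilon_n$ solve the required equation, provided the sums converge.

**Estimates.** Write $\|\xi\|_g^2=\langle g\xi,\xi\rangle$ for $0\le g\in\mathcal D$. By (2.1),
$$\|\phi_{n+1}\|_{a'}^2=\|u_n\|_a^2-r^2\|u_n\|^2,\qquad\|\gamma_{n+1}\|_{1/\beta}^2=\|\psi_n\|_b^2-b(1)\|\varepsilon_n\|^2.\tag{7.2}$$
The functions $\phi_n$ and $\gamma_n$ have disjoint supports, and $\psi_n=(1-y\alpha)\phi_n-y\gamma_n$. So (7.1) gives
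$$\|u_n\|_a^2+\|\psi_n\|_b^2\le\|\phi_n\|_{a'}^2+\|\gamma_n\|_{1/\beta}^2.$$
Telescoping with (7.2), we obtain
$$r^2\|u\|^2+b(1)\|\varepsilon\|^2\le\|p_t\Omega\|_{a'}^2\le a(t).$$
This proves convergence, the bound on $u$, and the first bound on $\varepsilon$. Each term is holomorphic in $z$ and the partial sums are uniformly bounded, so $u$ and $\varepsilon$ are holomorphic.

Similarly, $\|\psi_n\|_b^2\le\|(1-y\alpha)\phi_n\|_b^2+\|\gamma_n\|_{1/\beta}^2$. Telescoping with the second identity in (7.2) gives
$$\|\varepsilon\|^2\le\sum_n\|(1-y\alpha)\phi_n\|^2\le(1+\|u\|^2)\int_0^1|1-y\alpha|^2.$$
This is the second bound on $\varepsilon$. ∎

**Proposition 7.2.** *Let $t<s$. Suppose that the image under $d$ of Lebesgue measure on $[t,s]$ dominates $\kappa\mu$ for some $\kappa>0$. Then $p_s^\perp Sp_t=0$ for every bounded operator $S$ commuting with $Z$.*

*Proof.* Put $\xi=p_t\Omega$ and $\eta=p_s^\perp\Omega$. It suffices to prove $\langle S\xi,\eta\rangle=0$, because $S$ may then be replaced by $R_aSR_b$ for any $a,b\in M$.

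Since $|\nabla U|\le U/r$, the radius function $r\theta$ has Lipschitz constant at most $1/5$. So there is a smooth, locally finite Whitney partition of unity $(\chi_j)$, subordinate to discs $\Delta_{w_j}$, with $\sum_j|\nabla\chi_j|\lesssim1/(r\theta)$ [Hö, §1.4].

On $\Delta_{w_j}$ take $u_j,\varepsilon_j$ from Lemma 7.1. By the reflection $x\mapsto1-x$, the lemma also gives antiholomorphic $v_j,\varepsilon_j'$ with
$$(Z-z)^*v_j+\varepsilon_j'=\eta.$$
They satisfy the same bounds, with $U(z,t)$ replaced by $U(z)-U(z,s)$.

Since $S$ commutes with $Z$, we may define
$$\Phi_j:=\langle Su_j,\eta\rangle+\langle S\varepsilon_j,v_j\rangle=\langle S\xi,v_j\rangle+\langle Su_j,\varepsilon_j'\rangle.$$
This function is holomorphic on $\Delta_{w_j}$. On overlaps,
$$\Phi_i-\Phi_j=\langle S(u_i-u_j),\varepsilon_i'\rangle+\langle S\varepsilon_j,v_i-v_j\rangle.$$

Put $F_r=\sum_j\chi_j\Phi_j$. Near any point, $\bar\partial F_r=\sum_j(\bar\partial\chi_j)(\Phi_j-\Phi_i)$ for a suitable fixed $i$. By hypothesis, $U(z,s)-U(z,t)\ge\kappa U(z)$. Hence
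$$|\bar\partial F_r(z)|\lesssim\|S\|\,(1+U(z))^2\min\big(e^{-\kappa U(z)/2},\ e^{U(z)}m(z)^{1/2}\big).$$
The first term of the minimum gives a bound independent of $r$ and $z$.

As $r\to0$, $U(z)$ increases to $\int_0^1|d-z|^{-2}$. If this limit is infinite, the first bound tends to zero. If it is finite, then $m(z)\to0$ by dominated convergence, so the second bound tends to zero. Thus $\bar\partial F_r\to0$ pointwise and boundedly.

On the circle $|z|=\|Z\|+1$ we have $U\le1$, so
$$F_r(z)=\langle S(Z-z)^{-1}\xi,\eta\rangle+O(r).$$
The integral of $F_r$ over this circle therefore tends to $-2\pi i\langle S\xi,\eta\rangle$. By Stokes' theorem, it also tends to zero. ∎

## 8. Proof of the theorems

Part (3) of Theorem B is in Proposition 6.3.

Let $0\le\nu\le\mu$ have mass $s$. The cases $s=0,1$ are trivial, so assume $0<s<1$. Choose sequences
$$0=t_0<t_1<\cdots\uparrow s,\qquad1=s_0>s_1>\cdots\downarrow s.$$
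Choose $d'\in\mathcal D$ with normalized distribution $\nu/s$ on each $[t_j,t_{j+1}]$, and $(\mu-\nu)/(1-s)$ on each $[s_{j+1},s_j]$. Put $Z'=d'+T$.

Proposition 7.2 applies to $Z'$ and each interval $[t_j,s_j]$. Letting $j\to\infty$, we see that $p_s$ is hyperinvariant for $Z'$. Hyperinvariant projections lie in the von Neumann algebra generated by the operator, and they do not depend on its faithful normal representation [D, §2].

**Bijectivity and hyperinvariance.** The operators $Z'$ and $Z$ have the same law. So there is a unique trace-preserving isomorphism $\iota:W^*(Z')\to W^*(Z)$ with $\iota(Z')=Z$. The projection $q_\nu=\iota(p_s)$ is hyperinvariant for $Z$ and has measure $\nu$.

Suppose $q\in\mathcal L$ and $\nu_q=\nu$. By Proposition 6.3, $(Z,q)$ has the law of $(Z',p_s)$. Since $p_s\in W^*(Z')$, this forces $q=q_\nu$.

Thus $q\mapsto\nu_q$ is bijective, and every member of $\mathcal L$ is hyperinvariant. In particular, every $p_t$ lies in $W^*(Z)$. Hence so do $\mathcal D$ and $T$, and $W^*(Z)=M$.

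**Order.** The map $q\mapsto\nu_q$ is increasing by Proposition 6.3. Conversely, let $\nu\le\nu'\le\mu$. Choose a function that realizes $\nu$, $\nu'-\nu$ and $\mu-\nu'$ on three consecutive intervals. In that model, $q_\nu$ and $q_{\nu'}$ are nested initial intervals. Hence $q_\nu\le q_{\nu'}$.

**Topology.** Suppose $\nu_n\to\nu$ weakly. By Proposition 6.3, $\tau(q_{\nu_n}h)\to\tau(q_\nu h)$ for every $*$-polynomial $h$ in $Z$. So $q_{\nu_n}\to q_\nu$ weakly in $L^2(M)$. The norms also converge, so the convergence holds in $\|\cdot\|_2$. The set $\{0\le\nu\le\mu\}$ is weakly compact, so this continuous bijection is a homeomorphism.

This proves Theorem B. For $d=0$, the measures below $\mu=\delta_0$ are exactly $t\delta_0=\nu_{p_t}$, $0\le t\le1$. This proves Theorem A. ∎
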